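\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gproj}{A\mbox{\rm -Gproj}}

\begin{document}
\title[An elementary proof of Chen's theorem]
{An elementary proof of Chen's theorem on CM-finite Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.-W. Chen proved that a Gorenstein artin algebra is CM-finite exactly
when all its Gorenstein-projective modules are direct sums of finitely
generated ones. We give a short, self-contained proof using only basic
module theory. One implication comes from a single countable direct
product. The other comes from the fact that syzygies, formed with the
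free module on the underlying set, preserve directed unions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is an artin algebra over a commutative artinian ring
$R$, and modules are left modules unless stated otherwise. An acyclic
complex $P^\bullet$ of projective modules is \emph{totally-acyclic} if
$\Hom_A(P^\bullet,Q)$ is acyclic for all projective $Q$. The cocycle
modules of such complexes are the \emph{Gorenstein-projective} modules.
We write $\Gproj$ for the class of those that come from complexes of
finitely generated projectives, and call its members the finitely
generated Gorenstein-projective modules. The algebra $A$ is
\emph{CM-finite} when the indecomposable modules in $\Gproj$ fall into
finitely many isomorphism classes. It is \emph{Gorenstein} when both
${}_AA$ and $A_A$ have finite injective dimension.

By work of Auslander \cite{A1,A2} and Ringel--Tachikawa \cite{RT},
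finite representation type is characterized by the property that all
modules are direct sums of finitely generated ones. Chen \cite{C1} found
the following counterpart.

\vskip 10pt

\noindent{\bf Main Theorem.}\; {\it A Gorenstein artin algebra $A$ is
CM-finite if and only if each Gorenstein-projective $A$-module
decomposes into a direct sum of modules in $\Gproj$.}

\vskip 10pt

Chen's proof uses almost split sequences, Serre duality, dualizing
varieties, a filtration theorem of Auslander--Reiten, and compact
generation of the stable category of Gorenstein-projective modules.
Beligiannis (\cite{Bel}, Theorem 4.10) showed that an arbitrary artin
algebra has the decomposition property if and only if it is CM-finite
and virtually Gorenstein. He works in the functor category of a
contravariantly finite resolving subcategory, again with dualizing
varieties, and uses the description of Gorenstein-projective modules as
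direct limits. For further generalizations, see \cite{PR,FN}. The
Gorenstein hypothesis cannot simply be deleted, by a recent example of
Kimura, Mifune, Otake and Takahashi \cite{KMOT}.

The proof below needs no functor categories, triangulated categories,
approximations or Auslander--Reiten theory. For the ``if'' part, we
observe that the product of infinitely many pairwise nonisomorphic
indecomposables in $\Gproj$ is itself a Gorenstein-projective module
without the required decomposition. For the ``only if'' part, we write a
module as the union of its finitely generated submodules and take
syzygies. All four lemmas are proved in full from textbook facts, such
as the Krull--Schmidt theorem, Schanuel's lemma and the standard duality.

Our contribution is this short route; the ingredients have the following
sources. Lemma \ref{flat} is due to Bass \cite{Ba} and Chase \cite{Ch},
and Lemma \ref{gor} is standard (see \cite{EJ,C2}). Lemma \ref{prod} is
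Proposition 2 of Huisgen-Zimmermann and Okoh \cite{HO}, who deduce it
from Auslander's Corollary 3.2 in \cite{A2}. We keep their countability
argument, and replace the appeal to Auslander by a short computation
familiar from the theory of purity. Lemma \ref{union} is a weak form of
the direct limit theorem of Enochs and Jenda (\cite{EJ}, Theorem 10.3.8).
The point is that this weak form suffices, and that it follows at once
from the usual functorial free resolution. Finally, applying Bass's
theorem over the endomorphism algebra of an additive generator is a
classical device, used for this problem in \cite{Bel}, Theorem 3.1.

\section{Proof of Main Theorem}

\subsection{Four lemmas}
We begin with projective modules.

\begin{lem}\label{flat}
Over an artin algebra $B$, products and direct limits of projective
modules are projective. Each projective module has the form
$\bigoplus_i Be_i$ with idempotents $e_i\in B$.
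\end{lem}

\begin{proof}
Let $J$ be the radical of $B$. The right module $B/J$ has a resolution
by finitely generated projectives, so $\Tor_1^B(B/J,-)$ commutes with
products and direct limits. It therefore suffices to show that a module
$F$ with $\Tor_1^B(B/J,F)=0$ has the stated form.

Write the semisimple module $F/JF$ as $\bigoplus_i Be_i/Je_i$, and lift
this isomorphism to a map $p\colon P=\bigoplus_i Be_i\to F$. Since $J$
is nilpotent, $p$ is onto. Put $K=\ker p$. The vanishing of $\Tor_1$
makes $0\to K/JK\to P/JP\to F/JF\to 0$ exact. Hence $K=JK$, and so $K=0$.
\end{proof}

\begin{lem}\label{gor}
Let $A$ be Gorenstein.
\begin{enumerate}
\item Acyclic complexes of projective modules are totally-acyclic.
\item A finitely generated module $X$ lies in $\Gproj$ if and only if
$\Ext^i_A(X,A)=0$ for all $i>0$. In particular, $\Gproj$ is closed under
direct summands.
\end{enumerate}
\end{lem}

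\begin{proof}
(1) If $P^\bullet$ is an acyclic complex of projectives, then
$\Hom_A(P^\bullet,Q)$ is acyclic for injective $Q$, and by induction for
all $Q$ of finite injective dimension. As $A$ is noetherian and
Gorenstein, this includes every projective $Q$.

(2) Necessity is immediate from the definition. For the converse, write
$(-)^*=\Hom_A(-,A)$ and resolve $X$ by finitely generated projectives
$P_i$. Then $0\to X^*\to P_0^*\to P_1^*\to\cdots$ is exact. Splicing it
with a resolution of $X^*$ gives an acyclic complex $T$ of finitely
generated projective right modules. By (1) for $A^{\rm op}$, the complex
$T^*$ is acyclic, and by (1) for $A$ it is totally-acyclic. One of its
differentials is $P_1\to P_0$, with cokernel $X$. So $X$ is isomorphic
to a cocycle module of $T^*$.
\end{proof}

Let $D=\Hom_R(-,E)$ be the standard duality, where $E$ is the injective
envelope of $R/\operatorname{rad}R$. For a finitely generated $A$-module
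$Y$ we have $DDY\simeq Y$, so adjunction gives
\begin{equation}\label{adj}
D(DY\otimes_A-)\simeq \Hom_A(-,Y).
\end{equation}

\begin{lem}\label{prod}
Let $X_1,X_2,\dots$ be pairwise nonisomorphic, finitely generated,
indecomposable $A$-modules. Then $\Pi=\prod_{n\geq1}X_n$ is not a direct
sum of finitely generated modules.
\end{lem}

\begin{proof}
We first claim that a finitely generated direct summand $Y$ of $\Pi$ is
isomorphic to a direct summand of $X_1\oplus\cdots\oplus X_m$ for some
$m$. Since $DY$ is finitely presented, $DY\otimes_A-$ commutes with
products. So the split inclusion $Y\to\Pi$ induces an injection
\[
DY\otimes_AY\longrightarrow\prod_{n\geq 1}(DY\otimes_AX_n).
\]
Its source has finite length over $R$, so it stays injective after
projection to the first $m$ factors, for some $m$. That is,
$DY\otimes_Af$ is injective, where
$f\colon Y\to X_1\oplus\cdots\oplus X_m$ is the projection. By
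\eqref{adj}, $\Hom_A(f,Y)$ is surjective. Thus $f$ is a split
monomorphism, as claimed.

Suppose now that $\Pi=\bigoplus_jY_j$ with each $Y_j$ finitely
generated; we may take the $Y_j$ indecomposable. Apply the claim to
$Y_j$, and to $Y_j\oplus Y_k$ for $j\neq k$. By the Krull--Schmidt
theorem, each $Y_j$ is isomorphic to some $X_n$, and no $X_n$ occurs
twice. So there are only countably many $Y_j$, and $\Pi$ is the union of
a sequence $U_1,U_2,\dots$ of submodules of finite length.

Partition the positive integers into finite sets $I_1,I_2,\dots$ with
$|I_t|$ greater than the length of $U_t$. Then $U_t$ cannot project onto
$\prod_{n\in I_t}X_n$; choose $z_t$ in this product outside the image of
$U_t$. The element $(z_t)_{t\geq1}$ of $\Pi$ lies in no $U_t$, a
contradiction.
\end{proof}

Write $M\sim M'$ if $M\oplus P\simeq M'\oplus P'$ for some projective
modules $P$ and $P'$, of any size. Schanuel's lemma says that
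$M\sim M'$ whenever $M$ and $M'$ are the $d$-th syzygies in two
projective resolutions of the same module.

\begin{lem}\label{union}
Let $A$ be Gorenstein and let $M$ be Gorenstein-projective. Then
$M\sim L$, where $L$ is a directed union of submodules $L_\lambda$ such
that $L_\lambda\sim X_\lambda$ for some $X_\lambda\in\Gproj$.
\end{lem}

\begin{proof}
For a module $N$, let $F(N)$ be the free module with basis the set $N$,
and let $\Omega N$ be the kernel of the canonical surjection
$F(N)\to N$. For a submodule $N'\subseteq N$ we have
$F(N')\subseteq F(N)$ and $\Omega N'=\Omega N\cap F(N')$. An element of
$F(N)$ involves only finitely many basis elements. Hence $\Omega$
preserves inclusions and directed unions, and so do its powers.

Fix $d\geq1$ that bounds the injective dimension of ${}_AA$. A
totally-acyclic complex for $M$ provides an exact sequence
\[
0\longrightarrow M\longrightarrow P^0\longrightarrow\cdots
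\longrightarrow P^{d-1}\longrightarrow N\longrightarrow 0
\]
with projective $P^i$. Let $N_\lambda$ run through the finitely
generated submodules of $N$. Then
\[
M\sim\Omega^dN=\bigcup_\lambda\Omega^dN_\lambda .
\]
Moreover $\Omega^dN_\lambda\sim X_\lambda$, where $X_\lambda$ is the
$d$-th syzygy in a resolution of $N_\lambda$ by finitely generated
projectives. For $i>0$ we have
$\Ext^i_A(X_\lambda,A)\simeq\Ext^{i+d}_A(N_\lambda,A)=0$, so
$X_\lambda\in\Gproj$ by Lemma \ref{gor}(2).
\end{proof}

\subsection{Proof of Main Theorem}
For the ``if'' part, suppose that $A$ is not CM-finite. Choose pairwise
nonisomorphic indecomposables $X_1,X_2,\dots$ in $\Gproj$, with
$X_n=Z^0(P_n^\bullet)$ for totally-acyclic complexes $P_n^\bullet$. The
complex $\prod_nP_n^\bullet$ is acyclic, and its terms are projective by
Lemma \ref{flat}. By Lemma \ref{gor}(1), its cocycle module
$\prod_nX_n$ is Gorenstein-projective. By Lemma \ref{prod}, this module
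is not a direct sum of finitely generated modules.

\vskip 5pt

For the ``only if'' part, let $G_1,\dots,G_m$ represent the
indecomposables in $\Gproj$, and put
\[
G=A\oplus G_1\oplus\cdots\oplus G_m,\qquad B=\End_A(G)^{\rm op},\qquad
H=\Hom_A(G,-).
\]
Then $B$ is an artin algebra, and $H$ takes $A$-modules to $B$-modules.
Since $G$ is finitely generated, $H$ preserves direct sums and directed
unions.

Consider the class of $A$-modules $M$ for which $H(M)$ is projective. It
is closed under direct sums and summands, and it contains $G$ because
$H(G)=B$. Hence it contains $\Gproj$ and all projective modules, and it
is closed under $\sim$. By Lemma \ref{flat}, it is closed under directed
unions. By Lemma \ref{union}, it therefore contains every
Gorenstein-projective module $M$.

For such an $M$, Lemma \ref{flat} gives idempotent endomorphisms $e_i$
of $G$ with
\[
H(M)\simeq\bigoplus_iBe_i\simeq\bigoplus_iH(e_i(G))
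\simeq H\Bigl(\bigoplus_ie_i(G)\Bigr).
\]
Let $e\in B$ be the projection of $G$ onto its summand $A$. Then
$eBe\simeq A$, and $eH(V)\simeq\Hom_A(A,V)\simeq V$ for every $A$-module
$V$. Multiplying the displayed isomorphism by $e$ thus gives
$M\simeq\bigoplus_ie_i(G)$. Each $e_i(G)$ is a direct summand of $G$, so
it lies in $\Gproj$. \hfill$\square$

\begin{rem}
The same product proves the ``if'' part for every artin algebra, which
recovers that implication of \cite{Bel}. Only the total acyclicity of
$P^\bullet=\prod_nP_n^\bullet$ needs another argument. By \eqref{adj}
with $Y=A$, each $DA\otimes_AP_n^\bullet$ is acyclic. Hence so is their
product $DA\otimes_AP^\bullet$, and then so is $\Hom_A(P^\bullet,A^I)$
for every set $I$. The module $A^I/A^{(I)}$ is a direct limit of
products of copies of $A$, so it is projective by Lemma \ref{flat}. Thus
$A^{(I)}$ is a direct summand of $A^I$, and $\Hom_A(P^\bullet,Q)$ is
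acyclic for every projective $Q$.
\end{rem}

\end{document}
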